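\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The weighted face ring theorem]{An elementary proof of the weighted face ring theorem for torus orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
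We give a short, self-contained proof of the theorem of Darby, Kuroki and Song that identifies the integral equivariant cohomology of a torus orbifold without odd degree cohomology with its weighted face ring. The proof uses only Gysin sequences, exact sequences of pairs and a comparison of coefficients, and it gives finite generation with no freeness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
For a manifold with a half-dimensional torus action, equivariant cohomology is often a \emph{face ring}. This was shown for quasitoric manifolds by Davis and Januszkiewicz~\cite{DJ}, and for torus manifolds without odd degree cohomology by Masuda and Panov~\cite{MP}, where the relevant ring is Stanley's face ring of a simplicial poset~\cite{St}. For orbifolds one has to pass to a subring. Bahri, Franz and Ray~\cite{BFR} and Franz~\cite{Fr} described the integral equivariant cohomology of toric varieties without odd degree cohomology by piecewise polynomials. For projective toric orbifolds, Bahri, Sarkar and Song~\cite{BSS} expressed the answer by an \emph{integrality condition} inside the face ring.

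Darby, Kuroki and Song~\cite[Theorem~4.11]{DKS} extended this to the torus orbifold $X$ of any characteristic pair. Their theorem says that if $H^{odd}(X)=0$, then $H^*_T(X)$ is isomorphic, as an $H^*(BT)$-algebra, to the \emph{weighted face ring} $\ZZ[\Gamma,\alpha]$ of the associated graph. It adds that this ring is finitely generated if $H^*(X)$ is also free over $\ZZ$.

Their proof rests on two substantial results. The first is the exactness of the integral Atiyah--Bredon sequence, which Franz and Puppe~\cite[Theorem~1.1]{FP} prove by an induction on Tor modules over an enlarged ground ring. The second is the description by Maeda, Masuda and Panov~\cite[Theorem~5.5]{MMP} of the cohomology of a torus graph. This is applied over $\QQ$, after which one has to return to $\ZZ$. Finite generation is then obtained from the Leray--Hirsch theorem. The proof given here needs none of these results, and uses no spectral sequence or localisation. It identifies both $H^*_T(X)$ and $\ZZ[\Gamma,\alpha]$ with the same ring of tuples of polynomials.

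Section~2 sets up the notation and defines this ring. In Section~3 we build $X$ from its fixed points, one face at a time. A face of dimension at least two provides two characters $u,u'$ which kill the obstruction to extending a class $f$ over that face. The identity $u'(uf)=u(u'f)$ and a Gysin sequence then show that $f$ itself extends. The outcome is an integral Chang--Skjelbred lemma~\cite{CS,GKM} for $X$, and is a special case of~\cite{FP}. Our injectivity argument is the usual one behind the localisation theorem, as in~\cite{FP}. The division by $u$ is the familiar Hartogs argument of commutative algebra. That a depth two condition governs the Chang--Skjelbred lemma is known over $\QQ$ from Allday, Franz and Puppe~\cite{AFP}. A direct integral proof for free modules is in~\cite[Theorem~7.3.4]{AF}, but freeness is not among our hypotheses.

In Section~4 we expand the polynomial at each vertex in the weights at that vertex. The coefficients are integers, and the conditions along the edges say exactly that they are locally constant. This gives a basis, from which the generators and relations can be read off. For torus manifolds this recovers the presentation in~\cite{MP,MMP}, and the basis is the analogue for graphs of the decomposition by monomials in Yu's topological face ring~\cite{Yu}. Section~5 combines the two computations.

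All cohomology is singular, with coefficients in $\ZZ$ when none are shown. We fix $T=(S^1)^n$ with $n\geq 1$, and identify $\Hom(S^1,T)$ with $H_2(BT)$ and $\Hom(T,S^1)$ with $H^2(BT)$. We write $R=H^*(BT)$ and view its elements as polynomial functions on $H_2(BT;\QQ)$. The set of connected components of $Z$ is denoted by $\pi_0(Z)$.

\section{Torus orbifolds and their graphs}

\subsection{Characteristic pairs}
Let $Q$ be a compact connected $n$-dimensional manifold with faces~\cite[Definition~7.1.2]{BP}, with facets $F_1,\dots,F_m$. Its faces are $Q$ itself and the components of the nonempty intersections of facets. For $Z\subset Q$ put
\[
I(Z)=\{i\mid Z\subset F_i\}.
\]
Each face $F$ is a compact manifold of dimension $n-|I(F)|$, and its boundary $\partial F$ is the union of the smaller faces that it contains.

A \emph{characteristic pair} $(Q,\lambda)$ assigns a vector $\lambda_i\in H_2(BT)$ to each facet $F_i$, so that the $\lambda_i$ with $i\in I(F)$ are linearly independent for every face $F$. These vectors, which need not be primitive, define circles in $T$ that generate a subtorus $T_F$ of codimension $\dim F$. The associated torus orbifold is
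\[
X=X(Q,\lambda)=(Q\times T)/\sim,
\]
where $(q,t)\sim(q,s)$ if $t^{-1}s\in T_F$ for the smallest face $F$ containing $q$. Let $\pi\colon X\to Q$ be the orbit map. It identifies the fixed point set $X^T$ with the set $\mc V$ of vertices of $Q$, so that $H^*_T(X^T)$ is the ring
\[
M=\prod_{v\in\mc V}R.
\]

\subsection{The orbifold torus graph}
Let $\Gamma$ be the graph formed by the vertices and edges of $Q$. (A one-dimensional face might a priori be a circle. Such a face is disjoint from $\Gamma$ and does not count as an edge.) For each vertex $v$ and each $i\in I(v)$ there is exactly one edge $e$ at $v$ with $I(e)=I(v)\setminus\{i\}$, and we say that it \emph{leaves} $F_i$. The axial function $\alpha$ labels this edge, oriented away from $v$, by $\alpha_{v,i}$, where
\[
\{\alpha_{v,i}\}_{i\in I(v)}\subset H^2(BT;\QQ)\quad\text{is the basis dual to}\quad\{\lambda_i\}_{i\in I(v)}.
\]
Every $u\in H^2(BT)$ therefore satisfies
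\begin{equation}\label{eq_expand}
u=\sum_{i\in I(v)}\langle u,\lambda_i\rangle\,\alpha_{v,i}.
\end{equation}
The coefficients are integers, so $R$ is a subring of the polynomial ring
\[
P_v=\ZZ[\alpha_{v,i}\mid i\in I(v)]\subset H^*(BT;\QQ).
\]

For an edge $e$, let $\mathfrak t_e=H_2(BT_e;\QQ)$ be the hyperplane spanned by the $\lambda_i$ with $i\in I(e)$.

\begin{definition}
A tuple $f=(f_v)\in\prod_{v}P_v$ is \emph{compatible} if $f_v$ and $f_w$ agree on $\mathfrak t_e$ whenever an edge $e$ joins $v$ and $w$. We write $B$ for the graded ring of compatible tuples.
\end{definition}

Both $B$ and $M$ are subrings of $\prod_vP_v$. The two sides of the main theorem will each be identified with $B\cap M$.

\subsection{Faces of the graph}
If $e$ joins $v$ and $w$, and $i\in I(e)$, then $\alpha_{v,i}$ and $\alpha_{w,i}$ agree on $\mathfrak t_e$. So the connection of $(\Gamma,\alpha)$ along $e$ matches the edges at $v$ and $w$ which leave the same facet. A \emph{face} of $(\Gamma,\alpha)$ is a nonempty connected subgraph $C$ that is invariant under the connection. Invariance means that the set
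\[
\{i\in I(v)\mid\text{the edge at $v$ leaving $F_i$ is not in $C$}\}
\]
is the same for all vertices $v$ of $C$, and this set is then $I(C)$. Hence the faces with $I(C)=I$ are exactly the components of the subgraph
\[
\Gamma_I=\Gamma\cap\bigcap_{i\in I}F_i,\qquad\text{where }\Gamma_\emptyset=\Gamma.
\]

\section{Restriction to the fixed points}
In this section we assume that $H^{odd}(X)=0$ and write $A=H^*_T(X)$. The assumption enters only through the following lemma.

\begin{lemma}\label{lem_gysin}
Let $u_1,\dots,u_n$ be a basis of $H^2(BT)$. Then multiplication by $u_j$ is injective on $A/(u_1,\dots,u_{j-1})A$ for each $j$, and $A/(u_1,\dots,u_n)A\cong H^*(X)$ as graded rings.
\end{lemma}

\begin{proof}
Let $K_j\subset T$ be the common kernel of $u_1,\dots,u_j$, and put $A_j=H^*(ET\times_{K_j}X)$. Thus $A_0=A$ and $A_n=H^*(X)$. The map $ET\times_{K_j}X\to ET\times_{K_{j-1}}X$ is a principal circle bundle with Euler class $\pm u_j$. Its Gysin sequence is
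\[
A_j^{d-1}\lra A_{j-1}^{d-2}\xrightarrow{\ u_j\ }A_{j-1}^{d}\lra A_j^{d}\lra A_{j-1}^{d-1}.
\]
Suppose that $A_j^{odd}=0$, as is the case for $j=n$. Then $u_j$ maps $A_{j-1}^{d-2}$ onto $A_{j-1}^d$ for every odd $d$. Starting from $A_{j-1}^{-1}=0$, we get $A_{j-1}^{odd}=0$. Hence all the $A_j$ vanish in odd degrees. For even $d$ the two outer terms above are now zero, so $u_j$ is injective on $A_{j-1}$, with cokernel $A_j$.
\end{proof}

\begin{lemma}\label{lem_face}
Let $Z\subset Q$ be a union of faces and $F$ a face with $F\cap Z=\partial F$. Put $Y=\pi^{-1}(Z)$ and $Y'=\pi^{-1}(Z\cup F)$. If a character $u\in H^2(BT)$ is trivial on $T_F$, then $u$ annihilates the kernel and the cokernel of $H^*_T(Y')\to H^*_T(Y)$.
\end{lemma}

\begin{proof}
The space $Y'$ is obtained from $Y$ by attaching $F\times T/T_F$ along $\partial F\times T/T_F$. Since $\partial F$ has a collar in $F$, excision gives an isomorphism of $R$-modules
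\begin{equation}\label{eq_excision}
H^*_T(Y',Y)\cong H^*(F\times BT_F,\,\partial F\times BT_F).
\end{equation}
On the right $R$ acts through $H^*(BT_F)$, so $u$ acts as zero. The claim follows from the exact sequence of the pair $(Y',Y)$.
\end{proof}

\begin{theorem}\label{thm_top}
If $H^{odd}(X)=0$, then the restriction map $H^*_T(X)\to M$ is injective and its image is $B\cap M$.
\end{theorem}

\begin{proof}
Starting from the vertices of $Q$, adjoin the remaining faces one at a time, in order of nondecreasing dimension. The preimages under $\pi$ form a filtration
\[
X^T=Y_0\subset Y_1\subset\dots\subset Y_N=X,
\]
and Lemma~\ref{lem_face} applies to each step. Let $Y_r$ be the preimage of the union of the faces of dimension at most one. For any face $F$, the group $T_F$ is a subtorus of codimension $\dim F$. So the characters trivial on $T_F$ form a \emph{direct summand} of $H^2(BT)$ of rank $\dim F$.

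\emph{Injectivity.} For the $j$-th face $F$, choose a primitive character $t_j$ which is trivial on $T_F$. Suppose that $g\in A$ vanishes on $Y_0$. By Lemma~\ref{lem_face} and induction, $t_j\cdots t_1g$ vanishes on $Y_j$, and so $t_N\cdots t_1g=0$. Each $t_j$ is the first member of a basis, so it acts injectively on $A$ by Lemma~\ref{lem_gysin}. Hence $g=0$.

Now let $M_j$ be the image of $H^*_T(Y_j)\to M$, and identify $A$ with $M_N$.

\emph{Faces of dimension at least two.} We show that $M_j=A$ for all $j\geq r$, by descending induction. Suppose that $j>r$ and $M_j=A$. The $j$-th face $F$ has dimension at least two, so there are characters $u,u'$, trivial on $T_F$, which are the first two members of a basis of $H^2(BT)$. Let $f\in M_{j-1}$. By Lemma~\ref{lem_face}, both $uf$ and $u'f$ lie in $M_j=A$, and therefore
\[
u'(uf)=u(u'f)\in uA.
\]
By Lemma~\ref{lem_gysin}, $u'$ acts injectively on $A/uA$, so $uf=ug$ for some $g\in A$. Cancelling $u$ in $M$ gives $f=g\in A$. Since also $M_j\subset M_{j-1}$, we have $M_{j-1}=A$.

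\emph{Edges.} It remains to compute $M_r$. Components of $Y_r$ lying over circles contain no fixed points and can be ignored. The rest is $\pi^{-1}(\Gamma)$, which is obtained from $X^T$ by attaching a cylinder $e\times T/T_e$ for each edge $e$. As in~\eqref{eq_excision}, the exact sequence of the pair $(\pi^{-1}(\Gamma),X^T)$ therefore reads
\[
H^*_T(\pi^{-1}(\Gamma))\lra M\xrightarrow{\ \delta\ }\bigoplus_eH^*(BT_e).
\]
For an edge $e$ with ends $v$ and $w$, the $e$-component of $\delta f$ is $\pm(f_v-f_w)|_{BT_e}$. This is zero exactly when $f_v$ and $f_w$ agree on $\mathfrak t_e$. Hence $A=M_r=B\cap M$.
\end{proof}

\begin{corollary}\label{cor_connected}
If $H^{odd}(X)=0$, then $\Gamma$ is nonempty and connected.
\end{corollary}

\begin{proof}
The degree zero part of $B\cap M$ is $H^0(\Gamma)$, while $H^0_T(X)=\ZZ$.
\end{proof}

\section{Weighted face rings}
This section is purely algebraic, and assumes only that $\Gamma$ is nonempty and connected. We first recall the construction of~\cite[Section~3]{DKS}.

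Let $\mc F$ be the set of faces of $(\Gamma,\alpha)$. Take a variable $x_C$ of degree $2|I(C)|$ for each $C\in\mc F$, with the convention $x_\Gamma=1$. The \emph{rational Thom class} $\tau_C$ is the tuple whose entry at $v$ is $\prod_{i\in I(C)}\alpha_{v,i}$ if $v\in C$, and $0$ otherwise. Sending $x_C$ to $\tau_C$ defines a homomorphism of graded rings
\[
\mu\colon\ZZ[x_C\mid C\in\mc F]\lra\prod_{v\in\mc V}P_v.
\]
Let $\mc I$ be the ideal of $\ZZ[x_C\mid C\in\mc F]$ generated by the elements
\begin{equation}\label{eq_relation}
x_Cx_D-x_{C\vee D}\sum_{G\in\pi_0(C\cap D)}x_G,\qquad C,D\in\mc F.
\end{equation}
If $C$ and $D$ are disjoint, the second term is zero. Otherwise $C\vee D$ denotes the smallest face containing both, which is the component of $\Gamma_{I(C)\cap I(D)}$ containing them. In that case each $G$ is a face, and
\begin{equation}\label{eq_index}
I(C\vee D)=I(C)\cap I(D),\qquad I(G)=I(C)\cup I(D).
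\end{equation}
A vertex of $C\cap D$ lies in exactly one $G$, so $\mu$ of~\eqref{eq_relation} vanishes there by~\eqref{eq_index}. At every other vertex both terms vanish. Hence $\mu(\mc I)=0$.

\begin{definition}[{\cite[Definition~3.4]{DKS}}]
The \emph{weighted face ring} is
\[
\ZZ[\Gamma,\alpha]=\ms Z_{\Gamma,\alpha}/\mc I,\qquad\text{where }\ms Z_{\Gamma,\alpha}=\mu^{-1}(M).
\]
\end{definition}

Put $y_i=\sum_{C\in\pi_0(\Gamma_{\{i\}})}x_C$. The entry of $\mu(y_i)$ at $v$ is $\alpha_{v,i}$ if $i\in I(v)$, and $0$ otherwise. By~\eqref{eq_expand}, for $u\in H^2(BT)$ the element
\begin{equation}\label{eq_linear}
\sum_{i=1}^m\langle u,\lambda_i\rangle\,y_i
\end{equation}
is sent by $\mu$ to the constant tuple $u$. These elements define the $R$-algebra structure of $\ZZ[\Gamma,\alpha]$, and the map $\ZZ[\Gamma,\alpha]\to M$ induced by $\mu$ respects it.

For $\ba=(a_1,\dots,a_m)\in\ZZ_{\geq0}^m$, let $\supp\ba=\{i\mid a_i>0\}$. If $\supp\ba\subset I(v)$, write $\alpha_v^{\ba}=\prod_{i\in I(v)}\alpha_{v,i}^{a_i}$. We call a pair $(C,\ba)$ \emph{admissible} if $C\in\mc F$ and $\supp\ba=I(C)$, and for such a pair we set
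\[
x_{C,\ba}=x_C\prod_{i\in I(C)}y_i^{a_i-1}.
\]
The entry of $\mu(x_{C,\ba})$ at $v$ is $\alpha_v^{\ba}$ if $v\in C$, and $0$ otherwise.

\begin{lemma}\label{lem_basis}
The tuples $\mu(x_{C,\ba})$, indexed by the admissible pairs, form a $\ZZ$-basis of $B$.
\end{lemma}

\begin{proof}
Every $f\in\prod_vP_v$ has a unique expansion
\[
f_v=\sum_{\supp\ba\subset I(v)}c_{\ba}(v)\,\alpha_v^{\ba},\qquad c_{\ba}(v)\in\ZZ.
\]
Here $c_{\ba}$ is a function on the vertices of $\Gamma_{\supp\ba}$. If $e$ is an edge at $v$, then the restriction of $f_v$ to $\mathfrak t_e$ is given by
\[
f_v\Big(\sum_{i\in I(e)}s_i\lambda_i\Big)=\sum_{\supp\ba\subset I(e)}c_{\ba}(v)\prod_{i\in I(e)}s_i^{a_i}.
\]
So $f$ is compatible if and only if each $c_{\ba}$ takes the same value at the two ends of every edge of $\Gamma_{\supp\ba}$. This says that $c_{\ba}$ has a constant value $c_{C,\ba}$ on each component $C$ of $\Gamma_{\supp\ba}$, or equivalently that $f=\sum c_{C,\ba}\,\mu(x_{C,\ba})$. The integers $c_{C,\ba}$ are determined by $f$.
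\end{proof}

\begin{lemma}\label{lem_span}
The elements $x_{C,\ba}$ span $\ZZ[x_C\mid C\in\mc F]/\mc I$ over $\ZZ$.
\end{lemma}

\begin{proof}
We compute modulo $\mc I$, and write $y_I=\prod_{i\in I}y_i$. If $I(C)\cap I(D)=\emptyset$, then~\eqref{eq_relation} says that $x_Cx_D$ is the sum of the $x_G$ over the components $G$ of $C\cap D$. Induction on $|I|$, starting from $x_\Gamma=1$, therefore gives
\[
y_I=\sum_{H\in\pi_0(\Gamma_I)}x_H.
\]
If a face $G$ lies in a face $H$, then it is disjoint from the other components of $\Gamma_{I(H)}$, and so $x_Hx_G=y_{I(H)}x_G$. Taking $H=C\vee D$, we can rewrite~\eqref{eq_relation} as
\[
x_Cx_D=y_{I(C)\cap I(D)}\sum_{G\in\pi_0(C\cap D)}x_G.
\]
For admissible pairs $(C,\ba)$ and $(D,\bb)$, this and~\eqref{eq_index} give
\[
x_{C,\ba}\,x_{D,\bb}=\sum_{G\in\pi_0(C\cap D)}x_{G,\ba+\bb}.
\]
The span of the $x_{C,\ba}$ is thus closed under multiplication. It contains $1$ and every generator $x_C$, so it is the whole ring.
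\end{proof}

\begin{theorem}\label{thm_alg}
If $\Gamma$ is nonempty and connected, then $\mu$ induces an isomorphism of graded $R$-algebras $\ZZ[\Gamma,\alpha]\cong B\cap M$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem_basis} and~\ref{lem_span}, $\mu$ carries a spanning family of $\ZZ[x_C\mid C\in\mc F]/\mc I$ to a basis of $B$. It is therefore an isomorphism onto $B$. By definition, $\ZZ[\Gamma,\alpha]$ is the preimage of $B\cap M$ under this isomorphism.
\end{proof}

\begin{example}
Let $Q$ be a $2$-gon with vertices $v$ and $w$. Then $\Gamma_{\{1,2\}}$ has two components, and $y_1y_2=x_v+x_w$ modulo $\mc I$. The elements $x_{C,\ba}$ are $1$, the positive powers of $y_1$ and of $y_2$, and the products $x_vy_1^jy_2^k$ and $x_wy_1^jy_2^k$ with $j,k\geq0$.
\end{example}

\begin{remark}
The ideal $\mc I$ is generated in the whole polynomial ring, and it lies in $\ms Z_{\Gamma,\alpha}$. This agrees with the proof of~\cite[Theorem~3.6]{DKS}, where $\mc I$ is the kernel of $\mu$. The ideal generated by~\eqref{eq_relation} inside $\ms Z_{\Gamma,\alpha}$ can be too small. For example, let $Q$ be an interval with $\lambda_1=2$ and $\lambda_2=-2$, so that $X=S^2$. The only relation is $y_1y_2$, and the smaller ideal contains $2y_1^2y_2$ but not $y_1^2y_2$. The quotient by it has torsion, whereas $H^*_T(X)$ has none.
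\end{remark}

\begin{remark}
It is the inclusion $R\subset P_v$, coming from~\eqref{eq_expand}, that makes every element of $B\cap M$ an \emph{integer} polynomial in the Thom classes. This can fail for an abstract orbifold torus graph that does not come from a characteristic pair. Take a single edge with labels $2u$ and $-2u$, where $u$ generates $H^2(BS^1)$. The constant tuple $u$ is then not an integer polynomial in the Thom classes.
\end{remark}

\section{The equivariant cohomology ring}
We can now prove~\cite[Theorem~4.11]{DKS}, with the freeness hypothesis removed from its second assertion.

\begin{theorem}\label{thm_main}
Suppose that the torus orbifold $X=X(Q,\lambda)$ of a characteristic pair satisfies $H^{odd}(X)=0$, and let $(\Gamma,\alpha)$ be its orbifold torus graph. Then
\[
H^*_T(X)\cong\ZZ[\Gamma,\alpha]
\]
as graded $H^*(BT)$-algebras. Moreover, $\ZZ[\Gamma,\alpha]$ is finitely generated, both as an $H^*(BT)$-module and as a ring.
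\end{theorem}

\begin{proof}
The graph $\Gamma$ is nonempty and connected by Corollary~\ref{cor_connected}. Theorems~\ref{thm_top} and~\ref{thm_alg} then identify both algebras with $B\cap M$. This is a submodule of the finitely generated module $M$ over the noetherian ring $R$, so it is a finitely generated $R$-module. A finite set of module generators, together with a basis of $H^2(BT)$, generates it as a ring.
\end{proof}

The description of the ordinary cohomology in~\cite[Corollary~4.12]{DKS} also follows without assuming freeness.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm_main}, $H^*(X)\cong\ZZ[\Gamma,\alpha]/\mc J$, where $\mc J$ is the ideal of $\ZZ[\Gamma,\alpha]$ generated by the elements~\eqref{eq_linear}. Furthermore, $\ZZ[\Gamma,\alpha]$ is generated in degrees at most $2n$.
\end{corollary}

\begin{proof}
The first claim is the last assertion of Lemma~\ref{lem_gysin}. Since $X$ has dimension $2n$, it follows that every homogeneous element of degree greater than $2n$ lies in $\mc J$. Such an element is an $R$-linear combination of elements of lower degree, and the second claim follows by induction.
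\end{proof}

\end{document}
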